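\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[An elementary proof of decay for periodic damping]{An elementary proof of polynomial energy decay for periodic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wunsch proved that solutions of the damped Klein--Gordon equation on
$\RR^n$ decay in the energy norm like $t^{-1/2}$, with a loss of one
derivative, if the damping has a positive lower bound on a periodic open
set. We give a short, self-contained proof. It uses no observability
theorem on the torus, no induction on the dimension, and no Tauberian
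theorem for semigroups. The main step is to recenter an eigenvector of a
finite Gram matrix at its largest entry.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Delta=-\sum\partial_{x_j}^2$ for the Laplacian on $\RR^n$, so that
$\Delta\geq0$. This note concerns the damped Klein--Gordon equation
\begin{equation}\label{KG}
u_{tt}+(\Delta+m)u+\gamma(x)u_t=0,\qquad t\geq0,\quad x\in\RR^n.
\end{equation}
Burq--Joly \cite{BuJo} obtained exponential energy decay for \eqref{KG}
under a uniform geometric control condition, and logarithmic decay under a
much weaker condition that allows undamped rays. For damping that is
positive on a periodic open set, Wunsch \cite{Wu} replaced the logarithm
by a power. Our purpose is to give an elementary proof of his theorem.

\begin{theorem}[Wunsch]\label{thm:decay}
Let $\Omega\subset\RR^n$ be nonempty, open, and invariant under
translation by $2\pi\ZZ^n$. Let $m>0$, and let
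$\gamma\in L^\infty(\RR^n)$ be nonnegative, with
$\gamma\geq\varepsilon>0$ almost everywhere on $\Omega$. Then every
solution of \eqref{KG} with data in $H^2\times H^1$ satisfies
\[
\norm{(u(t),u_t(t))}_{H^1\times L^2}\leq
\frac{C}{\sqrt{1+t}}\,\norm{(u(0),u_t(0))}_{H^2\times H^1},
\]
where $C$ depends on neither $u$ nor $t$.
\end{theorem}

As in \cite{Wu}, the decay comes from a stationary observability estimate.

\begin{theorem}[Wunsch]\label{thm:obs}
For $\Omega$ as above there is a constant $C$ such that, whenever
$\lambda\in\RR$ and $v,f\in L^2(\RR^n)$ satisfy $(\Delta-\lambda)v=f$,
\[
\norm{v}_{L^2(\RR^n)}\leq C\big(\norm{f}_{L^2(\RR^n)}+\norm{v}_{L^2(\Omega)}\big).
\]
\end{theorem}

The argument in \cite{Wu} rests on three outside results. These are the
observability of the Schr\"odinger group on tori, due to Jaffard \cite{Ja}
and Komornik \cite{Ko}; Miller's equivalence between observability and
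resolvent estimates \cite{Mi}; and the Borichev--Tomilov theorem
\cite{BoTo}, which is applied as in Anantharaman--L\'eautaud \cite{AnLe}.
The geometric difficulty lies in the first. It has been proved using
Kahane's theory of lacunary series \cite{Ka,Ja,Ko}, using second
microlocalization \cite{AnMa}, and using a decomposition of the
frequencies into clusters together with an induction on the dimension
\cite{Bo,BuZh,LBY}; see \cite{BGSZ} for the stationary problem. On
$\RR^n$, T\"aufer \cite{Ta} later proved Schr\"odinger observability from
periodic open sets in arbitrarily short time, by Floquet theory and
Ingham-type estimates for lacunary series. Green--Kleinhenz \cite{GrKl}
have recently treated certain nonperiodic sets as well, by an inductive
semiclassical propagation argument.

We use none of these results. Theorem~\ref{thm:obs} reduces to a uniform
lower bound for the finite Gram matrices of exponentials whose frequencies
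lie in a thin spherical shell (Proposition~\ref{prop:gram}). If the bound
fails, we take eigenvectors with eigenvalues tending to zero, move the
largest entry of each to the origin, and pass to a pointwise limit. The
equation of the sphere forces the limit to have \emph{finite support}. It
therefore defines a nonzero trigonometric polynomial that vanishes on an
open set, which is impossible. To obtain Theorem~\ref{thm:decay} we apply
Theorem~\ref{thm:obs} to the Fourier transform in time of a truncation of
$u_t$, and find that the energy is integrable in time. No resolvent
estimate for the damped equation is needed. The only background results
used are Plancherel's theorem and the well-posedness of \eqref{KG}.

To our knowledge the proof of Proposition~\ref{prop:gram} is new, but its
ingredients have precedents. The observation that nearby lattice points on
a sphere bound the component of the center along their span underlies the
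cluster lemma of Connes \cite{Co} and its variants \cite{Bo,BuZh}. Limits
of translates of a frequency set go back to Beurling \cite{Be}.
Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR} combine such limits with
a Wiener-type lemma to derive $\ell^2$ lower bounds from injectivity on
$\ell^\infty$. We avoid a lemma of that kind by looking at the largest
entry of an eigenvector, as in the proof of Gershgorin's theorem. The
remaining steps adapt known devices. The passage from $\ZZ^n$ to $\RR^n$
is the Floquet decomposition of \cite{Wu}, written on the Fourier side,
together with a standard frequency splitting (see e.g.\ \cite{GrKl}).
Truncating and taking the Fourier transform in time is the method of
Burq--Zworski \cite{BuZw}. Polynomial decay is deduced from a bound on the
time integral of the energy by higher energies in, for example,
\cite{ACK}.

Since we argue by compactness, we obtain no explicit dependence of the
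constants on $\Omega$. Explicit observability constants on the torus are
given by Le Balc'h--Yu \cite{LBY}.

Below, $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ refer to
$L^2(\RR^n)$, Fourier transforms are unitary, and
$\torus^n=\RR^n/2\pi\ZZ^n$. The letter $C$ stands for various constants
depending only on $\Omega$, $m$, $\varepsilon$ and
$\norm{\gamma}_{L^\infty}$.

\section{Proofs of the theorems}

\subsection{Gram matrices}

Fix a smooth $2\pi\ZZ^n$-periodic function $a\not\equiv0$ with
$0\leq a\leq\mathbf 1_\Omega$. Since $a$ is smooth,
\[
a(x)=\sum_{k\in\ZZ^n}a_ke^{ik\cdot x}\qquad\text{with}\qquad
\sum_k\abs{a_k}<\infty.
\]
For finitely supported $c:\ZZ^n\to\CC$, put
\[
Q(c)=\sum_{k,\ell}a_{k-\ell}\,c(\ell)\overline{c(k)}
=\frac1{(2\pi)^n}\int_{\torus^n}a(x)\Big|\sum_kc(k)e^{ik\cdot x}\Big|^2dx.
\]
A nonzero trigonometric polynomial is real analytic and cannot vanish on
the open set $\{a>0\}$. Hence
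\begin{equation}\label{positive}
Q(c)>0\quad\text{for every finitely supported }c\neq0.
\end{equation}
We show that this positivity is uniform on \emph{shells}, by which we mean
the finite sets
\[
S(\alpha,\lambda)=\big\{k\in\ZZ^n:\ \big|\abs{k+\alpha}^2-\lambda\big|\leq1\big\},
\qquad\alpha\in\RR^n,\quad\lambda\in\RR.
\]
An integer translate of a shell is again a shell, because
$S(\alpha,\lambda)-p=S(\alpha+p,\lambda)$ for $p\in\ZZ^n$.

\begin{proposition}\label{prop:gram}
There is $\mu>0$ such that $Q(c)\geq\mu\sum_k\abs{c(k)}^2$ for every shell
$S$ and every $c$ supported in $S$.
\end{proposition}

\begin{proof}
Suppose not. Then there are nonempty shells $S_j=S(\alpha_j,\lambda_j)$
such that the least eigenvalue $\mu_j>0$ of the Hermitian matrix
$(a_{k-\ell})_{k,\ell\in S_j}$ tends to $0$. Let $c_j$ be a corresponding
eigenvector, extended by zero to $\ZZ^n$:
\begin{equation}\label{eigen}
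\sum_{\ell\in\ZZ^n}a_{k-\ell}\,c_j(\ell)=\mu_jc_j(k),\qquad k\in S_j.
\end{equation}
This equation is preserved when $c_j$ is multiplied by a scalar, and when
$c_j$ and $S_j$ are translated by the same integer vector. So we may
assume that
\[
c_j(0)=1=\max_k\abs{c_j(k)}.
\]
After passing to a subsequence, $c_j$ converges pointwise to some $c$ with
$c(0)=1$. Let $K=\{k:c(k)\neq0\}$. Each $k\in K$ belongs to $S_j$ for all
$j$ beyond some index $j(k)$.

We claim that $K$ is finite. We have $0\in S_j$ for every $j$, and
subtracting the shell conditions at $k$ and at $0$ gives
\begin{equation}\label{sphere}
\big|\abs{k}^2+2k\cdot\alpha_j\big|\leq2,\qquad k\in K,\quad j\geq j(k).
\end{equation}
Let $V\subset\RR^n$ be the linear span of $K$, and let $\beta_j$ be the
orthogonal projection of $\alpha_j$ onto $V$. Then \eqref{sphere} also
holds with $\beta_j$ in place of $\alpha_j$. In particular, the sequence
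$(k\cdot\beta_j)_j$ is bounded for each $k\in K$. Since $K$ contains a
basis of $V$, it follows that $M=\sup_j\abs{\beta_j}$ is finite. Now
\eqref{sphere} gives $\abs{k}^2\leq2+2M\abs{k}$ for every $k\in K$, which
proves the claim.

Finally, fix $k\in K$ and let $j\to\infty$ in \eqref{eigen}. Since
$\abs{c_j}\leq1$ and $\sum_\ell\abs{a_\ell}<\infty$, dominated convergence
gives
\[
\sum_\ell a_{k-\ell}\,c(\ell)=0,\qquad k\in K.
\]
Multiplying by $\overline{c(k)}$ and summing over $K$, we find $Q(c)=0$.
This contradicts \eqref{positive}.
\end{proof}

\subsection{Observability estimate}

To prove Theorem~\ref{thm:obs}, write $v=g+h$, where $\hat g$ equals
$\hat v$ on $\{\xi:\abs{\abs{\xi}^2-\lambda}\leq1\}$ and vanishes
elsewhere. From $(\abs{\xi}^2-\lambda)\hat v=\hat f$ we get
$\norm{h}\leq\norm{f}$.

For each $\alpha$, the sequence $c_\alpha(k)=\hat g(k+\alpha)$ is
supported in $S(\alpha,\lambda)$. Also,
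$\widehat{ag}(\xi)=\sum_pa_p\,\hat g(\xi-p)$. Use Plancherel's theorem,
and write $\xi=k+\alpha$ with $k\in\ZZ^n$ and $\alpha\in[0,1)^n$. By
Proposition~\ref{prop:gram},
\[
\norm{g}_{L^2(\Omega)}^2\geq\langle ag,g\rangle
=\int_{[0,1)^n}Q(c_\alpha)\,d\alpha
\geq\mu\int_{[0,1)^n}\sum_k\abs{\hat g(k+\alpha)}^2\,d\alpha
=\mu\norm{g}^2.
\]
Since $\norm{g}_{L^2(\Omega)}\leq\norm{v}_{L^2(\Omega)}+\norm{h}$, we
conclude that
\[
\norm{v}\leq\norm{g}+\norm{h}
\leq\mu^{-1/2}\norm{v}_{L^2(\Omega)}+(1+\mu^{-1/2})\norm{f},
\]
which is Theorem~\ref{thm:obs}.\qed

\subsection{Energy decay}

We turn to Theorem~\ref{thm:decay}. Since $m>0$, the energy
\[
E_u(t)=\norm{\nabla u(t)}^2+m\norm{u(t)}^2+\norm{u_t(t)}^2
\]
is comparable to $\norm{(u(t),u_t(t))}_{H^1\times L^2}^2$.

First we recall the standard well-posedness facts. The operator
$(u_0,u_1)\mapsto(u_1,-(\Delta+m)u_0-\gamma u_1)$, with domain
$H^2\times H^1$, is a bounded perturbation of a skew-adjoint operator on
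$H^1\times L^2$ with the energy norm. It therefore generates a strongly
continuous semigroup \cite[\S3.1]{Pa}. Every finite-energy solution
satisfies
\begin{equation}\label{energy}
E_u(t)+2\int_0^t\norm{\sqrt\gamma\,u_t(\tau)}^2\,d\tau=E_u(0).
\end{equation}
This follows by differentiation for data in the domain, and by density in
general. For data in the domain, $(u,u_t)$ is continuous in
$H^2\times H^1$ and continuously differentiable in $H^1\times L^2$, and
$u_t$ is itself a finite-energy solution.

Let $u$ be as in Theorem~\ref{thm:decay}, and put
$N=\norm{(u(0),u_t(0))}_{H^2\times H^1}^2$. By \eqref{KG} at $t=0$, we
have $E_u(0)+E_{u_t}(0)\leq CN$. Applying \eqref{energy} to both $u$ and
$u_t$ gives
\begin{equation}\label{bounds}
\sup_{t\geq0}\big(E_u(t)+\norm{u_{tt}(t)}^2\big)
+\int_0^\infty\big(\norm{\sqrt\gamma\,u_t}^2+\norm{\sqrt\gamma\,u_{tt}}^2\big)\,dt
\leq CN.
\end{equation}

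For $T\geq1$, choose $\chi\in C_c^\infty((0,T+1))$ with $0\leq\chi\leq1$,
with $\chi=1$ on $[1,T]$, and with $\chi'$ and $\chi''$ bounded
independently of $T$. The function $w=\chi(t)u_t$ satisfies, in the sense
of distributions,
\[
(\partial_t^2+\Delta+m)w=F,\qquad
F=-\chi\gamma u_{tt}+2\chi'u_{tt}+\chi''u_t.
\]
Both $w$ and $F$ belong to $C_c(\RR;L^2(\RR^n))$, and their Fourier
transforms in $t$ satisfy $(\Delta+m-s^2)\tilde w(s)=\tilde F(s)$ for
every $s\in\RR$. Apply Theorem~\ref{thm:obs} with $\lambda=s^2-m$, square,
and integrate in $s$. Plancherel's theorem gives
\[
\int_1^T\norm{u_t}^2\,dt\leq\int_\RR\norm{w}^2\,dt
\leq C\int_\RR\big(\norm{F}^2+\norm{w}_{L^2(\Omega)}^2\big)\,dt\leq CN.
\]
The last inequality follows from \eqref{bounds}, because
$\gamma^2+\mathbf 1_\Omega\leq C\gamma$ almost everywhere and because
$\chi'$ and $\chi''$ are supported in two intervals of length one. Letting
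$T\to\infty$, and using \eqref{bounds} on $[0,1]$, we obtain
\begin{equation}\label{kinetic}
\int_0^\infty\norm{u_t}^2\,dt\leq CN.
\end{equation}

To recover the rest of the energy, pair \eqref{KG} with $u$:
\[
\frac{d}{dt}\Big(\re\langle u_t,u\rangle+\tfrac12\norm{\sqrt\gamma\,u}^2\Big)
=2\norm{u_t}^2-E_u.
\]
The quantity in parentheses is at most $CE_u\leq CN$ in absolute value.
Integrating and using \eqref{kinetic}, we get
$\int_0^\infty E_u\,dt\leq CN$. By \eqref{energy} the energy is
nonincreasing, so
\[
(1+t)E_u(t)\leq E_u(0)+\int_0^tE_u(\tau)\,d\tau\leq CN.
\]
This is Theorem~\ref{thm:decay}.\qed

\end{document}
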